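\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\vir}{\mathrm{Vir}}
\newcommand{\Fi}{\mathrm{Fi}_{24}}
\newcommand{\VF}{V\!F^\natural}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\title{The 3-state Potts model and the uniqueness of the Moonshine vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frenkel, Lepowsky and Meurman conjectured that the Moonshine vertex operator algebra $V^\natural$ is the only holomorphic vertex operator algebra of central charge $24$ with trivial weight one subspace. We prove this for every strongly regular such algebra which contains the 3-state Potts algebra, or which has a non-anomalous automorphism of order three. Neither unitarity nor the existence of an Ising vector is assumed.

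The proof constructs $306936$ Virasoro vectors of central charge $6/7$ in the commutant of the Potts algebra from the joint spectrum of a family of commuting operators. Their involutions generate the Fischer group $\Fi$, and commuting transpositions then produce Ising vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to apply the derived Virasoro vectors of H\"ohn, Lam and Yamauchi \cite{HLY} to the uniqueness problem for the Moonshine vertex operator algebra (VOA) $V^\natural$. In \cite{HLY} these vectors describe the largest Fischer group inside $V^\natural$. We will construct them in a VOA which is not yet known to be $V^\natural$, and use them to identify it.

\paragraph{The uniqueness conjecture.}
We say that a VOA $V$ is {\it of Moonshine type} if it is simple, rational, $C_2$-cofinite, of CFT-type and holomorphic, has central charge $24$, and satisfies $V_1=0$. The conjecture of \cite{FLM}, in its usual form, asserts that such a $V$ is isomorphic to $V^\natural$.

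The known characterizations assume that some part of the structure of the Monster is present. Dong, Griess and Lam \cite{DGL} assume that $V_2$ is the monstrous Griess algebra. Lam and Yamauchi \cite{LY1} assume $48$ orthogonal Ising vectors, and Abe, Lam and Yamada \cite{ALY} reduced this number to two. Another approach, due to Tuite \cite{Tu}, starts from an automorphism. If it is not of Fricke type, the orbifold construction leads to the Leech lattice VOA (cf.~\cite{CLS,ALY,Ca}). If it is of Fricke type, the orbifold construction only returns $V$ (cf.~\cite{Vo}), and does not identify it. Carpi and Codogni \cite{CC} proposed a route through the slope conjecture for moduli spaces of curves, but the slope bound it requires fails in large genus \cite{BG}.

We call a sub-VOA isomorphic to $L(\frac45,0)\oplus L(\frac45,3)$ a {\it Potts subalgebra}.

\begin{mthm}[Theorem \ref{thm:potts}]
A VOA of Moonshine type which contains a Potts subalgebra is isomorphic to $V^\natural$.
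\end{mthm}

This settles the Fricke case in order three. An automorphism $g$ of order three is {\it non-anomalous} if the weights of the irreducible $g$-twisted module lie in $\frac13\Z$.

\begin{mthm}[Theorem \ref{thm:three}]
A VOA of Moonshine type which has a non-anomalous automorphism of order three is isomorphic to $V^\natural$.
\end{mthm}

No invariant Hermitian form is needed, and we do not assume that the commutant of the Potts subalgebra is rational. We do not prove the full conjecture: a counterexample without such a subalgebra or automorphism is not excluded.

\paragraph{The Fischer group VOA.}
A 3A-element of the Monster determines a Potts subalgebra of $V^\natural$, whose commutant is the Fischer group VOA $\VF$ of \cite{HLY}. We obtain its uniqueness in the following form.

\begin{mthm}[Theorem \ref{thm:VF}]
The commutant of any Potts subalgebra in any VOA of Moonshine type is isomorphic to $\VF$.
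\end{mthm}

\paragraph{Derived Virasoro vectors.}
In \cite{HLY}, one starts from Ising vectors generating 3A-algebras with a common Potts subalgebra. Each 3A-algebra leaves a derived $c=6/7$ Virasoro vector in the commutant, and the involutions of these vectors are $3$-transpositions. We reverse this argument: the derived vectors come first, then the $3$-transpositions, and the Ising vectors last.

The Potts subalgebra singles out two dual $783$-dimensional subspaces $X^\pm$ of $V_2$. Modular invariance forces three trace identities on their products. These identities imply that certain explicit operators on $\mathrm{Sym}^2X^+$ commute. Each joint eigenvector gives a derived vector, so that their number is
$$\dim \mathrm{Sym}^2X^+=306936,$$
the number of transpositions of $\Fi$. Without positivity, a Virasoro vector of central charge $1/2$ need not generate a simple VOA. We overcome this by placing it in a long Virasoro frame, where non-simplicity would make the character of $V$ grow too fast.

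Several ingredients have earlier sources. For $V^\natural$, the algebra $X^+\oplus X^-$, its roots and its reflections go back to Norton, Conway and Parker \cite{No,ATLAS}. The trace method is that of Matsuo \cite{Ma} and H\"ohn \cite{Ho}. Recovering points from commuting multiplication operators is a standard idea in the truncated moment problem \cite{CF,LM}. Virasoro vectors attached to commuting transpositions were studied by Lam and Yamauchi \cite{LY2}.

\paragraph{The organization of the paper.}
Section \ref{sec:2} derives the identities satisfied by $X^\pm$. In Section \ref{sec:3} we construct the roots and prove the $3$-transposition property. Section \ref{sec:4} produces Ising vectors, and Section \ref{sec:5} contains the proofs of the main theorems.

\paragraph{Notation and Terminology.}
All VOAs are complex. A VOA $V$ of Moonshine type has character $J=q^{-1}+196884q+\cdots$. We write $\w$ for its conformal vector, $\la\ ,\ \ra$ for its normalized invariant bilinear form, and $o(a)$ for the zero mode of $a$. For $a,b\in V_2$ we put $a\cdot b=R_ab=a_{(1)}b$. This product is commutative and the form is associative.

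A {\it Virasoro vector} is an $a\in V_2$ with $a\cdot a=2a$. Its central charge is $2\la a,a\ra$, and it generates the subalgebra $\vir(a)$. It is an {\it Ising vector} if $\vir(a)\simeq L(\frac12,0)$. We say that $a$ {\it commutes} with $b$ if $a_{(m)}b=0$ for all $m\geq0$. The vectors commuting with a given one form a subalgebra. Finally, $c_m=1-6/((m+2)(m+3))$ and $\zeta=e^{2\pi i/3}$.

\section{Potts subalgebras}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:4}, $V$ is of Moonshine type and $\W\subset V$ is a Potts subalgebra, with conformal vector $u$ and primary vector $w$ of weight $3$. We put $\w'=\w-u$, and denote by $B$ the weight two subspace of the commutant of $\W$.

The VOA $\W$ is regular and has six irreducible modules
$$\W,\quad \W(\tfrac25),\quad \W(\tfrac23)^\pm,\quad \W(\tfrac1{15})^\pm,$$
labeled by their top weights. The top levels are one-dimensional, and modules with opposite signs are dual. The modules $\W$ and $\W(\frac23)^\pm$ are simple currents forming a group of order three, which permutes the other three modules cyclically \cite{KMY,Mi}. Since $V_1=0$, we have
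$$V_2=\C u\oplus B\oplus Y\oplus X^+\oplus X^-\oplus Z^+\oplus Z^-,$$
where $Y$, $X^\pm$ and $Z^\pm$ consist of top level vectors of types $\W(\frac25)$, $\W(\frac23)^\pm$ and $\W(\frac1{15})^\pm$. The spaces $X^+$ and $X^-$ are isotropic and dual to each other. The fusion rules give
$$X^\pm\cdot X^\pm\subset X^\mp,\qquad X^+\cdot X^-\subset\C u\oplus B,\qquad B\cdot X^\pm\subset X^\pm.$$

\subsection{Traces}

The spaces $V_n$ are conformal $11$-designs \cite{Ho}. That is, for $a$ of weight at most $11$, the trace of $o(a)$ on $V_n$ depends only on the orthogonal projection of $a$ to $\vir(\w)$. The structure of $V$ as a $\vir(\w)$-module is determined by $J$. Hence this trace is a {\it universal} linear combination of the numbers $\la a,L(-m_1)\cdots L(-m_s)\vac\ra$, meaning that the coefficients do not depend on $V$.

\begin{lem}[cf.~\cite{Ma}]\label{lem:design}
Let $a^1,\dots,a^k$ be homogeneous, of total weight at most $11$. Then $\tr_{V_2}\,o(a^1)\cdots o(a^k)$ is a universal linear combination of numbers $\la\vac,m\vac\ra$, where $m$ is a product of one mode of each $a^i$ and of modes of $\w$.
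\end{lem}

\pf
Let $a_j$ denote the mode of $a$ which lowers weights by $j$, and let $*$ be Zhu's product. The Borcherds identity and $V_1=0$ give
$$o(a)o(b)=o(a*b)-a_{-2}b_2-b_{-2}a_2\quad\text{on }V_2.$$
The last two terms factor through $V_0$, so every trace containing one of them has the required form. By iteration it remains to consider $\tr_{V_2}\,o(a^1*(a^2*\cdots))$, to which the design property applies.
\qed

\begin{lem}\label{lem:mult}
Let $d_n(M)$ be the number of copies of an irreducible $\W$-module $M$ in $V$ whose top level lies in $V_n$. Then $d_2(\W(\frac23)^\pm)=783$ and $d_3(\W(\frac23)^\pm)=306936$.
\end{lem}

\pf
For $0\leq k\leq3$, the trace on $V_n$ of the zero mode of the $k$-th Zhu power of $u$ is universal. It equals $\sum_Mh_M^kd_n(M)$, where $h_M$ is the top weight, plus terms determined by the $d_m$ with $m<n$. Dual modules have equal multiplicities, and there are four values of $h_M$. By induction, $d_n(M)$ is independent of $(V,\W)$.

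We may therefore use the Potts subalgebra of $V^\natural$ attached to a 3A-element $g$. By \cite[Section 5.1]{HLY}, $\dim X^\pm=783$ and $\dim Z^\pm=64584$. The module induced from the simple current $\W(\frac23)^-$ is the irreducible $g^{\pm1}$-twisted module. It arises from $V^\natural$ by replacing each $M$ with $\W(\frac23)^-\boxtimes M$ (cf.~\cite[Section 2.3]{Vo}). By \cite{DLM,Bo}, its character is
$$T_{3A}(\tau/3)=q^{-1/3}+783q^{1/3}+8672q^{2/3}+65367q+371520q^{4/3}+\cdots.$$
Its weight $7/3$ subspace comes from the copies of $\W(\frac23)^+$ starting in $V_3$, and from the copies starting in $V_2$ of the module which is sent to $\W(\frac25)$. Hence $d_3(\W(\frac23)^+)=371520-64584=306936$.
\qed

\begin{lem}\label{lem:traces}
For $a,b,c\in B$ the following hold, with traces taken on $X^+$:
\begin{gather}
\tr R_a=90\la a,\w\ra,\qquad \tr R_aR_b=4\la a,b\ra+10\la a,\w\ra\la b,\w\ra,\label{eq:tr2}\\
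\tr R_aR_bR_c=\tr R_bR_aR_c.\label{eq:tr3}
\end{gather}
In particular, $a\in B$ is determined by the action of $R_a$ on $X^+$.
\end{lem}

\pf
The action of $R_a$ on $X^-$ is the transpose of its action on $X^+$, and $R_au=0$. Let $p$ be the cubic polynomial which vanishes at $0,\frac25,\frac1{15}$ and has $p(\frac23)=1$. Then
$$2\,\tr_{X^+}R_aR_b=\tr_{V_2}R_aR_b\,p(R_u).$$
We apply Lemma \ref{lem:design} and write $\w=u+\w'$. Each vacuum expectation splits into a part for $\vir(u)$ and a part for the commutant. The Virasoro relations then give $\tr R_aR_b=\alpha\la a,b\ra+\beta\la a,\w\ra\la b,\w\ra$ with universal $\alpha,\beta$.

Taking $a=b=\w'$ gives $\alpha+\frac{58}5\beta=120$. A derived $c=6/7$ vector of $V^\natural$ has eigenvalue $\frac43$ once and $\frac1{21}$ with multiplicity $782$ on $X^+$ \cite[Sections 4.2 and 5.2]{HLY}. This gives $21\alpha+9\beta=174$. Thus $\alpha=4$ and $\beta=10$. Putting $b=\w'$ yields the formula for $\tr R_a$.

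The operator $o(w)$ vanishes on $\C u\oplus B\oplus Y$. It acts on $X^\pm$ by $\pm\lambda$, where $\lambda\neq0$ because $\W(\frac23)^\pm$ are inequivalent. Lemma \ref{lem:design} applies to $R_aR_bR_c\,o(w)(R_u-\frac1{15})$, since the total weight is at most $11$. All the vacuum expectations vanish, because $w$ is odd under the involution of $\W$. Hence $R_aR_bR_c$ has equal traces on $X^+$ and $X^-$, which is \eqref{eq:tr3}.
\qed

\subsection{The algebra $X^+\oplus X^-$}

From now on $x,y,z$ denote elements of $X^+$, and $\xi,\eta$ elements of $X^-$. We define rescaled products, and an element $x\circ\xi\in B$, by
$$xy=\tfrac32\,x\cdot y,\qquad \xi\eta=\tfrac32\,\xi\cdot\eta,\qquad x\cdot\xi=\tfrac53\la x,\xi\ra u+x\circ\xi.$$
Then $\la x\circ\xi,\w\ra=\frac43\la x,\xi\ra$. Let $L_x:X^+\to X^-$ and $L_\xi:X^-\to X^+$ be the multiplications by $x$ and $\xi$ in the rescaled products. We regard a tensor $a\otimes b$ as the operator $c\mapsto\la c,b\ra a$, and put
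$$T_{x,\xi}=L_\xi L_x+x\otimes\xi\in\mathrm{End}\,X^+.$$

\begin{lem}\label{lem:jacobi}
On $X^+$ we have $3R_{x\circ\xi}=T_{x,\xi}+\frac13\la x,\xi\ra$. Moreover,
\begin{equation}\label{eq:skew}
\la x\cdot\xi,z\cdot\eta\ra-\la x\cdot\eta,z\cdot\xi\ra=\tfrac89\bigl(\la x,\xi\ra\la z,\eta\ra-\la x,\eta\ra\la z,\xi\ra\bigr).
\end{equation}
\end{lem}

\pf
Write \eqref{eq:skew} as $A_1-A_2=\frac89(D_1-D_2)$, and put $S=\la x\cdot z,\xi\cdot\eta\ra$ and $s=1-t$. The rational function $\Gamma(t)=\la\eta,Y(\xi,1)Y(x,t)z\ra$ is determined by its expansions at $0$, $1$ and $\infty$. Since $V_1=0$, they give
$$\Gamma(t)=D_2+\frac{D_1}{s^4}+\frac{Ss+A_1t-A_2st}{s^2t^2}.$$
The vertex operators involved factor into intertwining operators for $\W$ and for its commutant \cite[Section 2]{ADL}. Thus $\Gamma=\varphi\psi$ as series in $t$, where
$$\varphi(t)=t^{-2/3}s^{-4/3}\bigl(s^2-\tfrac23s+1\bigr)$$
is the four-point function of $\Z_3$-parafermions. Indeed, $\W$ is the commutant of the Heisenberg algebra in the level $3$ affine VOA of $\mathfrak{sl}_2$ \cite{DLY}. The corresponding function of currents is $9(1-\frac23s^{-1}+s^{-2})$, and its Heisenberg factor is $t^{2/3}s^{-2/3}$.

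Replacing $x$ by $u_{(0)}x$ changes $\Gamma$ into $\varphi'\psi=\Gamma\varphi'/\varphi$. This function also has no poles outside $0,1,\infty$. So $\Gamma$ vanishes at both roots of $s^2-\frac23s+1$. At these roots $t^2=-\frac43s$, and we obtain
$$-\tfrac43(D_2s^2+D_1s^{-2})+S+A_1(s^{-1}-1)-A_2(1-s)=0.$$
Substitute $s^2=\frac23s-1$, $s^{-1}=\frac23-s$ and $s^{-2}=-\frac59-\frac23s$. The coefficient of $s$ gives \eqref{eq:skew}. The constant term then gives $A_1=\frac34S+\frac{11}9D_1+\frac13D_2$. Since $A_1=\frac{10}9D_1+\la R_{x\circ\xi}z,\eta\ra$, the first assertion follows.
\qed

\begin{prop}\label{prop:identities}
The following identities hold, where $T_i=T_{x_i,\xi_i}$:
\begin{gather}
\tr L_\xi L_x=98\la x,\xi\ra,\label{I1}\\
\tr L_\xi L_xL_\eta L_y=10\la xy,\xi\eta\ra+11\la x,\xi\ra\la y,\eta\ra+11\la x,\eta\ra\la y,\xi\ra,\label{I2}\\
\tr\, T_1T_2T_3=\tr\, T_2T_1T_3.\label{I3}
\end{gather}
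\end{prop}

\pf
Insert Lemma \ref{lem:jacobi} into Lemma \ref{lem:traces}. Equation \eqref{eq:tr2} gives $\tr\,T_{x,\xi}=99\la x,\xi\ra$ and
$$\tr\,T_{x,\xi}T_{y,\eta}=12\la xy,\xi\eta\ra+12\la x,\eta\ra\la y,\xi\ra+11\la x,\xi\ra\la y,\eta\ra.$$
Expanding $T$ gives \eqref{I1} and \eqref{I2}. Equation \eqref{I3} follows from \eqref{eq:tr3}.
\qed

\medskip
All these statements remain true when $X^+$ and $X^-$ are exchanged. We will use this symmetry without comment.

\subsection{The weight three subspace}

The next lemma takes the place of the usual argument that a vector of norm zero vanishes.

\begin{lem}\label{lem:commute}
Let $a\in B$ and $x\in X^+$. If $a\cdot x=0$ and $R_aL_x=L_xR_a$ on $X^+$, then $a$ commutes with $x$.
\end{lem}

\pf
Only $a_{(0)}x=0$ needs proof. For $a,b\in V_2$, the vector $a\wedge b=a_{(0)}b-\frac12L(-1)(a\cdot b)$ is quasi-primary and alternating in $a,b$. Its zero mode is $[R_a,R_b]$. Invariance and skew-symmetry give
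$$\la a\wedge b,c\wedge d\ra=\la a\cdot c,b\cdot d\ra-\la a\cdot d,b\cdot c\ra.$$
Let $I^\pm\subset V_3$ be the isotypical component of type $\W(\frac23)^\pm$. By Lemma \ref{lem:mult},
$$\dim I^\pm=306936+783=\tbinom{783}2+2\cdot783.$$
The space $I^\pm$ contains $X^\mp\wedge X^\mp$, $u\wedge X^\pm$ and $L(-1)X^\pm$. The pairing between $I^+$ and $I^-$ is block diagonal on these subspaces. The blocks are given by \eqref{eq:skew}, by $\la u\wedge x,u\wedge\xi\ra=\frac89\la x,\xi\ra$, and by $\la L(-1)x,L(-1)\xi\ra=4\la x,\xi\ra$. They are non-degenerate, so the three subspaces span $I^\pm$.

By our assumptions, $a_{(0)}x=a\wedge x\in I^+$ is orthogonal to all $y\wedge z$, $u\wedge\xi$ and $L(-1)\xi$. Hence it is zero.
\qed

\section{Roots and the Fischer group}\label{sec:3}

In this section we use only $\dim X^\pm=783$ and Proposition \ref{prop:identities}.

\subsection{Commuting operators}

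Let $F^\pm=\mathrm{Sym}^2X^\pm$, viewed as the space of symmetric operators $X^\mp\to X^\pm$. The spaces $F^+$ and $F^-$ are dual under the trace pairing, and $L_\eta\in F^+$. Define $\mu:F^\pm\to X^\mp$ by $\mu(y\otimes y)=y^2$. Then $\la\mu f,x\ra=\la f,L_x\ra$, and $\mu L_\eta=98\eta$ by \eqref{I1}. Hence the self-adjoint operator $G$ on $F^+\oplus F^-$ given by
$$Gf=72f+36L_{\mu f}\quad\text{has inverse}\quad G^{-1}f=\tfrac1{72}\bigl(f-\tfrac1{100}L_{\mu f}\bigr).$$
Define $M_\xi:F^+\to F^-$ by $M_\xi(y\otimes y)=3(L_p+k)$, where
$$p=\xi y^2+2\la y,\xi\ra y,\qquad k=2L_yL_\xi L_y+\xi\otimes y^2+y^2\otimes\xi.$$
It is self-adjoint, because
$$\tfrac13\la M_\xi(y\otimes y),z\otimes z\ra=\la y^2z^2+2(yz)^2,\xi\ra+2\la y,\xi\ra\la y,z^2\ra+2\la z,\xi\ra\la z,y^2\ra.$$
Define $M_x:F^-\to F^+$ in the same way, and put
$$\Phi_\xi=M_\xi G^{-1},\qquad\Phi_x=M_xG^{-1},\qquad E_{x,\xi}=\Phi_x\Phi_\xi\in\mathrm{End}\,F^+.$$

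By \eqref{I2}, $\mu k=22p$, and so $\mu M_\xi(y\otimes y)=360p$. By self-adjointness and linearity, respectively, this implies
$$\la M_\xi L_\eta,z\otimes z\ra=360\bigl(\la z^2,\xi\eta\ra+2\la z,\xi\ra\la z,\eta\ra\bigr),\qquad \mu M_\xi L_\eta=36000\,\xi\eta.$$
Taking $\eta=y^2$, we obtain
\begin{gather}
\mu\Phi_\xi(y\otimes y)=10\la y,\xi\ra y,\label{eq:muPhi}\\
12\la\Phi_\xi(y\otimes y),z\otimes z\ra=\bigl\la(yz)^2+\la y,z^2\ra y-\tfrac1{10}y^2z^2-\tfrac15\la z,y^2\ra z,\ \xi\bigr\ra.\label{eq:Phi}
\end{gather}
We write $y\odot z=\frac12(y\otimes z+z\otimes y)$.

\begin{lem}\label{lem:six}
The form $N=\la\Phi_xM_\xi(y\odot y'),\eta\odot\eta'\ra$ is symmetric in $x,y,y'$ and in $\xi,\eta,\eta'$. Moreover, $\sum_iE_{e_i,e^i}=9$ for dual bases $e_i$, $e^i$ of $X^+$, $X^-$.
\end{lem}

\pf
By polarization it suffices to compute with $y'=y$ and $\eta'=\eta$. Write $M_x(\eta\otimes\eta)=3(L_{\bar p}+\bar k)$. Since $N=\la M_\xi(y\otimes y),G^{-1}M_x(\eta\otimes\eta)\ra$, we have
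$$8N=\tr\,k\bar k+(98+44-144)\la p,\bar p\ra=\tr\,k\bar k-2\la p,\bar p\ra.$$
Given three vectors $a,b,c\in X^+$ and three vectors $\alpha,\beta,\gamma\in X^-$, put
$$K(a,\alpha)=\la\alpha(bc),a(\beta\gamma)\ra,\qquad P(a,\alpha)=\la a,\alpha\ra\la bc,\beta\gamma\ra.$$
We use this notation for the triples $(x,y,y)$ and $(\xi,\eta,\eta)$. We also put
\begin{align*}
H_0&=\tr\,L_\eta L_xL_\eta L_yL_\xi L_y,&\Delta_0&=\la x,\xi\ra\la y,\eta\ra^2,\\
H_1&=\tr\,L_\eta L_yL_\eta L_xL_\xi L_y,&\Delta_1&=\la x,\eta\ra\la y,\xi\ra\la y,\eta\ra,
\end{align*}
and $\Theta=\la x,y^2\ra\la\eta^2,\xi\ra$. Expansion gives
\begin{multline}\label{eq:N}
8N=4H_0+4K(y,\xi)+4K(x,\eta)-2K(x,\xi)\\+2P(x,\xi)-4P(x,\eta)-4P(y,\xi)-8\Delta_1+2\Theta.
\end{multline}
On the other hand, with indices taken modulo $3$,
$$\tr\,T_1T_2T_3=\tr\prod_iL_{\xi_i}L_{x_i}+\sum_iK(x_i,\xi_{i+1})+\sum_iP(x_{i+1},\xi_i)+\prod_i\la x_{i+1},\xi_i\ra.$$
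Apply \eqref{I3} to $T_{x,\eta}$, $T_{y,\eta}$, $T_{y,\xi}$. The result is
$$H_0-H_1=\delta K-\delta P-\Delta_0+\Delta_1,$$
where $\delta K=K(x,\xi)-K(x,\eta)-K(y,\xi)+K(y,\eta)$, and likewise for $P$. Substituting $H_0=\frac13(H_0+2H_1)+\frac23(H_0-H_1)$ into \eqref{eq:N}, we find
$$12N=2(H_0+2H_1)+\Sigma K-\Sigma P-4(\Delta_0+2\Delta_1)+3\Theta.$$
Here $\Sigma K=K(x,\xi)+2K(x,\eta)+2K(y,\xi)+4K(y,\eta)$ is the sum of all nine terms $K(a,\alpha)$, and similarly for $\Sigma P$.

An alternating trace of six $L$'s is invariant under rotation and reversal. It therefore depends only on which arguments are opposite to each other, and $H_0+2H_1$ is half the sum over the six possible matchings. Likewise, $\Delta_0+2\Delta_1$ is half the sum of the six products of pairings. Thus every term is the specialization of a form which is symmetric in each triple. This proves the first assertion.

Now put $x=e_i$, $\xi=e^i$ in \eqref{eq:N} and sum over $i$. Let $S=\la y^2,\eta^2\ra$ and $D=\la y,\eta\ra^2$. By \eqref{I2},
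$$\sum_iL_{e^i}L_yL_\eta L_{e_i}=10T_{y,\eta}+y\otimes\eta+11\la y,\eta\ra,$$
so $H_0$ becomes $111S+1298D$. Each of the three terms $K$ becomes $98S$, and $P(x,\xi)$ becomes $783S$. The terms $P(x,\eta)$, $P(y,\xi)$ and $\Theta$ become $S$, and $\Delta_1$ becomes $D$. Hence $N$ becomes $324S+648D=9\la G(y\otimes y),\eta\otimes\eta\ra$. As $\Phi_xM_\xi=E_{x,\xi}G$, the second assertion follows.
\qed

\begin{prop}\label{prop:comm}
We have $\Phi_\xi\Phi_x\Phi_\eta=\Phi_\eta\Phi_x\Phi_\xi$ and $\Phi_x\Phi_\xi\Phi_y=\Phi_y\Phi_\xi\Phi_x$. In particular,
$$E_{x,\xi}E_{y,\eta}=E_{y,\xi}E_{x,\eta}=E_{y,\eta}E_{x,\xi}.$$
\end{prop}

\pf
Let $f=y\odot y'$ and $f'=z\odot z'$, and consider
$$\la\Phi_\xi\Phi_xM_\eta f,f'\ra=\la M_\xi G^{-1}M_xG^{-1}M_\eta f,f'\ra.$$
By self-adjointness it is unchanged when $(\xi,f')$ and $(\eta,f)$ are exchanged. By Lemma \ref{lem:six} it is symmetric in $x,y,y'$, and hence also in $x,z,z'$. So it is symmetric in all five vectors, and in particular under $f\leftrightarrow f'$. It follows that it is symmetric in $\xi,\eta$.
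\qed

\subsection{Roots}

\begin{df}
A {\it root} is a pair $(r,\rho)\in X^+\times X^-$ such that $\la r,\rho\ra=9$ and
$$\Phi_\xi(r\otimes r)=\la r,\xi\ra\,\rho\otimes\rho,\qquad\Phi_x(\rho\otimes\rho)=\la x,\rho\ra\,r\otimes r$$
for all $x,\xi$. We denote by $\D$ the set of roots modulo $(r,\rho)\sim(\zeta r,\zeta^{-1}\rho)$.
\end{df}

\begin{lem}\label{lem:root}
A root satisfies $r^2=10\rho$, $\rho^2=10r$ and $L_\rho L_r=1+11\,r\otimes\rho$. The map
$$\sigma(x)=rx-\la x,\rho\ra\rho,\qquad\sigma(\xi)=\rho\xi-\la r,\xi\ra r$$
is an involution of $X^+\oplus X^-$ which preserves the pairing and the two products. It exchanges $r$ and $\rho$.
\end{lem}

\pf
The first two relations follow from \eqref{eq:muPhi}. Then \eqref{eq:Phi}, after polarization, reads
\begin{equation}\label{eq:star}
12\la y,\rho\ra\la z,\rho\ra r=(ry)(rz)+\la r,yz\ra r-\rho(yz)-\la y,\rho\ra z-\la z,\rho\ra y.
\end{equation}
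Putting $y=r$ gives the formula for $L_\rho L_r$, and hence $\sigma^2=1$. Being self-adjoint, $\sigma$ preserves the pairing. Finally,
$$\sigma(y)\sigma(z)=(ry)(rz)-\la y,\rho\ra z-\la z,\rho\ra y-12\la y,\rho\ra\la z,\rho\ra r,$$
which equals $\sigma(yz)$ by \eqref{eq:star}.
\qed

\begin{thm}\label{thm:roots}
The tensors $r\otimes r$, one for each class in $\D$, form a basis of $F^+$. In particular, $|\D|=306936$.
\end{thm}

\pf
Let $\Lambda$ be $\C$ or $\C[\varepsilon]/(\varepsilon^2)$, and extend scalars to $\Lambda$. Suppose that $f\in F^+\otimes\Lambda$ is non-zero modulo $\varepsilon$ and that $E_{x,\xi}f=\chi(x,\xi)f$ for all $x,\xi$.

By Proposition \ref{prop:comm} and Lemma \ref{lem:six}, the matrix $\chi$ has vanishing $2\times2$ minors and trace $9$. Hence $\chi(x,\xi)=\la x,\rho\ra\la r,\xi\ra$ with $\la r,\rho\ra=9$. By Lemma \ref{lem:six}, $\la r,\xi\ra\la f,\eta\odot\eta'\ra$ is symmetric in $\xi,\eta,\eta'$. So $f$ is a unit multiple of $r\otimes r$.

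Proposition \ref{prop:comm} also gives $\la r,\eta\ra\Phi_\xi f=\la r,\xi\ra\Phi_\eta f$. Thus $\Phi_\xi f=\la r,\xi\ra h$ and $\Phi_xh=\la x,\rho\ra f$ for some $h$. Then $h$ is a joint eigenvector of the $\Phi_\xi\Phi_x$, so it is a unit multiple of $\rho\otimes\rho$. Replacing $(r,\rho)$ by $(\lambda r,\lambda^{-1}\rho)$ multiplies the ratio of the two units by $\lambda^{\pm3}$. We may therefore choose $\lambda$ so that $(r,\rho)$ is a root over $\Lambda$.

For $\Lambda=\C$, this shows that the joint eigenspaces of the commuting operators $E_{x,\xi}$ are one-dimensional and correspond bijectively to $\D$. Suppose that they do not span $F^+$. Then there are a joint eigenvector $f_0$ and a vector $f_1$ with
$$E_{x,\xi}f_1=\chi(x,\xi)f_1+\chi'(x,\xi)f_0,\qquad\chi'\neq0,$$
where $\chi$ is the eigenvalue of $f_0$. The above argument for $f_0+\varepsilon f_1$ yields a root $(r+\varepsilon r',\rho+\varepsilon\rho')$. By \eqref{eq:muPhi}, $2rr'=10\rho'$ and $2\rho\rho'=10r'$. Hence $L_\rho L_rr'=25r'$. But $L_\rho L_r$ has only the eigenvalues $1$ and $100$. So $r'=\rho'=0$ and $\chi'=0$, a contradiction.
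\qed

\subsection{The $3$-transposition property}

\begin{lem}\label{lem:graph}
Let $d,d'\in\D$ be distinct, with representatives $(r,\rho)$ and $(r',\rho')$. Then $\la r,\rho'\ra^2=\la r',\rho\ra$, and $\la r,\rho'\ra$ is zero or a cube root of unity. Call $d,d'$ adjacent in the latter case. This graph is strongly regular with parameters $(306936,31671,3510,3240)$.
\end{lem}

\pf
With respect to the pairing $\la G^{-1}f,h\ra$, the adjoint of $E_{x,\xi}$ is $\Phi_\xi\Phi_x$. Therefore
$$\la G^{-1}(r\otimes r),\rho'\otimes\rho'\ra=\tfrac1{72}\bigl(\la r,\rho'\ra^2-\la r',\rho\ra\bigr)$$
vanishes for $d\neq d'$. Together with the same equation for $(d',d)$, this proves the first assertion. For equal roots the value is $1$, so Theorem \ref{thm:roots} gives
$$\la Gf,h\ra=\sum_{\D}\la f,\rho\otimes\rho\ra\la r\otimes r,h\ra.$$
Put $a(d,d')=\la r,\rho'\ra\la r',\rho\ra$. This is $81$, $1$ or $0$ according as $d,d'$ are equal, adjacent or neither. Take $f=r\odot r'$ and $h=\rho\odot\rho'$. Since $\la rr',\rho\rho'\ra=9+11a(d,d')$ by Lemma \ref{lem:root}, we obtain
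$$\sum_{d''\in\D}a(d,d'')a(d',d'')=3240+432\,a(d,d').$$
The three cases give the three remaining parameters.
\qed

\medskip
By Lemma \ref{lem:root}, the involution $\sigma$ of a root in the class $d$ induces a permutation $t_d$ of $\D$, given by $(r',\rho')\mapsto(\sigma\rho',\sigma r')$. Let $\mathcal G$ be the group generated by the $t_d$. Then $\gamma t_d\gamma^{-1}=t_{\gamma d}$ for $\gamma\in\mathcal G$.

\begin{thm}\label{thm:fischer}
We have $\mathcal G\simeq\Fi$, and the $t_d$ are its $3$-transpositions. In particular, every element of $\D$ lies in a set of $24$ mutually adjacent elements.
\end{thm}

\pf
For $d'\neq d$ we have $\la r',\sigma r'\ra=10\la r,\rho'\ra-\la r',\rho\ra^2=9\la r,\rho'\ra$. If $d,d'$ are adjacent, this is neither zero nor a cube root of unity, so $t_dd'=d'$. Otherwise $t_dd'\neq d'$, and $t_dd'=t_{d'}d$, both being represented by $(\rho\rho',rr')$.

Thus $t_d$ fixes exactly $d$ and its neighbors, and $d\mapsto t_d$ is injective by Lemma \ref{lem:graph}. The product $t_dt_{d'}$ has order $2$ if $d,d'$ are adjacent and order $3$ if not. The complementary graph is connected, so the $t_d$ form one conjugacy class. The center of $\mathcal G$ acts trivially on $\D$, hence is trivial.

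Suppose that $\mathcal G$ has a non-trivial normal $p$-subgroup. As this subgroup is not central, it contains some $t_dt_{d'}\neq1$. So $p$ is $2$ or $3$. Comparing orders of products modulo the subgroup, we see that every other vertex is adjacent to both or neither of $d,d'$. This contradicts Lemma \ref{lem:graph}.

Hence $\mathcal G$ has no non-trivial solvable normal subgroup. By Fischer's theorem (\cite{Fi}, \cite[Theorem 5.1]{HS}), it is a symmetric group, a symplectic, unitary or orthogonal group in characteristic $2$, an orthogonal group in characteristic $3$, one of two triality extensions, or a sporadic Fischer group. By the tables in \cite[Section 6]{HS}, only $\mathrm S_{784}$ and $\Fi$ have $306936$ transpositions. The valency excludes $\mathrm S_{784}$. Finally, $\Fi$ contains $24$ mutually commuting transpositions \cite{ATLAS}.
\qed

\section{Virasoro vectors associated to commuting roots}\label{sec:4}

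Fix roots $(r_i,\rho_i)$, $1\leq i\leq24$, in mutually adjacent classes, with involutions $\sigma_i$. We choose them so that $\la r_1,\rho_i\ra=1$ for $i>1$. The proof of Theorem \ref{thm:fischer} shows that $\sigma_1r_i=\rho_i$. Hence $\la r_i,\rho_j\ra=\la r_j,\rho_i\ra=\la r_i,\rho_j\ra^2$ for $i\neq j$. Consequently,
$$\la r_i,\rho_j\ra=1+8\delta_{ij},\qquad\sigma_ir_j=\rho_j,\qquad\sigma_i\sigma_j=\sigma_j\sigma_i.$$

\subsection{A Virasoro frame}

For $i\neq j$, define elements of $B$ by
$$v_i=\tfrac1{28}\,r_i\circ\rho_i,\qquad b_{ij}=r_i\circ\rho_j,\qquad f_{ij}=\tfrac7{16}(v_i+v_j)-\tfrac3{32}b_{ij}.$$
We have $\la v_i,\w\ra=\frac37$ and $\la f_{ij},\w\ra=\frac14$. Since $L_{r_i}=\sigma_i+\rho_i\otimes\rho_i$, Lemma \ref{lem:jacobi} gives the following actions on $X^+$:
\begin{equation}\label{eq:R}
\begin{split}
R_{v_i}&=\tfrac1{21}(1+3\,r_i\otimes\rho_i),\\
R_{b_{ij}}&=\tfrac13\bigl(\tfrac13+\sigma_i\sigma_j+(r_i+r_j)\otimes(\rho_i+\rho_j)\bigr),\\
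R_{f_{ij}}&=\tfrac1{32}\bigl(1-\sigma_i\sigma_j+(r_i-r_j)\otimes(\rho_i-\rho_j)\bigr).
\end{split}
\end{equation}
In particular, $b_{ij}=b_{ji}$ by Lemma \ref{lem:traces}.

For a set $S$ of $n$ indices, let $V_S$ be the subalgebra generated by $u$ and the $r_i,\rho_i$ with $i\in S$. It contains
$$\w_S=u+\frac1{n+6}\Bigl(7\sum_{i\in S}v_i+4\sum_{\{i,j\}\subset S}f_{ij}\Bigr).$$

\begin{lem}\label{lem:frame}
The vector $\w-\w_S$ commutes with $V_S$, and so does $f_{ij}$ if $i,j\notin S$. Hence $\w_S$ is the conformal vector of $V_S$. Its central charge is $\frac45+\frac{n(n+5)}{n+6}$.
\end{lem}

\pf
Let $a$ be one of these vectors. It lies in $B$, so it commutes with $u$. Let $k\in S$. By \eqref{eq:R}, $f_{ij}\cdot r_k=0$ for $k\neq i,j$, and
$$\sum_{i\in S}v_i\cdot r_k=\tfrac1{21}\Bigl((n+24)r_k+3\sum_{i\in S}r_i\Bigr),\qquad
\sum_{\{i,j\}\subset S}f_{ij}\cdot r_k=\tfrac14\Bigl(nr_k-\sum_{i\in S}r_i\Bigr).$$
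Therefore $\w_S\cdot r_k=2r_k$, and $a\cdot r_k=0$ in both cases.

The action of $R_a$ on $X^-$ is obtained from \eqref{eq:R} by transposition. It follows that $R_a$ commutes with $\sigma_k$. Hence $a\cdot\rho_k=0$, and $R_a$ commutes with $L_{r_k}$ and $L_{\rho_k}$. By Lemma \ref{lem:commute}, $a$ commutes with $r_k$ and $\rho_k$. The central charge of $\w_S$ is $2\la\w_S,\w\ra$, which has the stated value.
\qed

\medskip
Put $w_n=\w_{\{1,\dots,n\}}-\w_{\{1,\dots,n-1\}}$, where $\w_\emptyset=u$. By Lemma \ref{lem:frame}, $w_n$ is a Virasoro vector which commutes with $V_{\{1,\dots,n-1\}}$, and its central charge is $c_{n+3}$. Thus $u,w_1,\dots,w_{24}$ commute mutually, and their central charges add up to $24$. Note that $w_1=v_1$ has central charge $6/7$.

\begin{lem}\label{lem:f}
Each $f_{ij}$ is a Virasoro vector of central charge $1/2$.
\end{lem}

\pf
Take $\{i,j\}=\{1,2\}$ and write $b=b_{12}$. The vector $a=\w'-v_1$ commutes with $r_1$. Hence
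$$a\cdot b=r_1\cdot(a\cdot\rho_2)=r_1\cdot\bigl(\tfrac97\rho_2-\tfrac17\rho_1\bigr)=\tfrac97b-4v_1.$$
So $v_i\cdot b=\frac57b+4v_i$ for $i=1,2$. The vector $\w_{\{1,2\}}-u=\frac{35}{32}(v_1+v_2)-\frac3{64}b$ acts as $2$ on $v_1$ and on $b$. This gives
$$v_1\cdot v_2=\tfrac3{98}b,\qquad b\cdot b=\tfrac{280}3(v_1+v_2)-\tfrac{28}3b.$$
Substitution shows that $f_{12}\cdot f_{12}=2f_{12}$. The central charge is $2\la f_{12},\w\ra=\frac12$.
\qed

\subsection{Simplicity}

Let $a$ be a Virasoro vector whose central charge is some $c_m$ with $m\geq1$, or is greater than $1$. By \cite{FF}, either $\vir(a)\simeq L(c_m,0)$ or $\vir(a)$ is the universal Virasoro VOA. We put $\kappa(a)=c_m$ in the first case and $\kappa(a)=1$ in the second.

\begin{lem}\label{lem:growth}
If $a^1,\dots,a^k\in V$ are mutually commuting Virasoro vectors of this kind, then $\sum_i\kappa(a^i)\leq24$.
\end{lem}

\pf
We claim that the natural map $\bigotimes_i\vir(a^i)\to V$ is injective. Suppose that $\sum_jp^j_{(-1)}q^j=0$, where $p^j\in\vir(a^1)$ and the $q^j$ are linearly independent vectors commuting with $a^1$. Applying $\exp(za^1_{(0)})$ gives $\sum_jY(p^j,z)q^j=0$. Since $V$ is simple, all $p^j$ vanish \cite[Lemma 3.1]{DM1}. The claim follows by induction.

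Now let $q=e^{-t}$ with $t\downarrow0$. The logarithm of the character of $\vir(a^i)$ is asymptotic to $\kappa(a^i)\pi^2/6t$, and $\log J$ is asymptotic to $24\pi^2/6t$.
\qed

\begin{prop}\label{prop:ising}
The vectors $f_{12}$ and $f_{34}$ are commuting Ising vectors.
\end{prop}

\pf
They commute by Lemma \ref{lem:frame}. The vectors
$$u,\quad f_{12},\quad\w_{\{1,2\}}-u-f_{12},\quad w_3,\ \dots,\ w_{24}$$
are mutually commuting Virasoro vectors by \cite[Theorem 5.1]{FZ}, applied in $V_{\{1,2\}}$. The third has central charge $5/4$. If $\vir(f_{12})$ were not simple, the sum of the $\kappa$'s would be at least
$$\tfrac45+1+1+\bigl(24-\tfrac{51}{20}\bigr)=24+\tfrac14,$$
contrary to Lemma \ref{lem:growth}. The case of $f_{34}$ follows by relabeling.
\qed

\section{Uniqueness theorems}\label{sec:5}

\subsection{The Moonshine VOA}

\begin{thm}\label{thm:potts}
If a VOA $V$ of Moonshine type contains a Potts subalgebra, then $V\simeq V^\natural$.
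\end{thm}

\pf
By \cite[Theorem A.1]{ALY}, a VOA of Moonshine type with two mutually orthogonal Ising vectors is isomorphic to $V^\natural$. Proposition \ref{prop:ising} provides them.
\qed

\begin{thm}\label{thm:three}
If a VOA $V$ of Moonshine type has a non-anomalous automorphism $g$ of order three, then $V\simeq V^\natural$.
\end{thm}

\pf
By \cite{CM} and \cite[Section 5]{EMS}, $V^g$ is regular, and its irreducible modules $V^{(i,j)}$ are simple currents with fusion group $\Z_3^2$. The weights of $V^{(i,j)}$ lie in $ij/3+\Z$. The irreducible $g^i$-twisted module is $V(g^i)=\bigoplus_jV^{(i,j)}$, and $g$ acts on $V^{(0,j)}$ by $\zeta^j$.

The categorical dimensions form a character of $\Z_3^2$ with values $\pm1$, so they are all $1$. By \cite{Hu}, the $S$-matrix is therefore a multiple of the matrix $(\zeta^{-il-jk})$. The invariance of $J$ shows that the multiple is $\frac13$. Hence $T_g(\tau)=\tr_Vgq^{L(0)-1}$ satisfies $T_g(-1/\tau)=Z(\tau)$, where $Z$ is the common character of $V(g)$ and $V(g^{-1})$. As $Z(\tau+3)=Z(\tau)$, the function $T_g$ is $\Gamma_0(3)$-invariant.

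Put $n_k=\dim V(g)_{1-k/3}$, and let $s(k)$ be the sum of the divisors of $k$ prime to $3$. The weight two form
$$E(\tau)=\tfrac12\bigl(3E_2(3\tau)-E_2(\tau)\bigr)=1+12\sum_{k\geq1}s(k)q^k$$
on $\Gamma_0(3)$ satisfies $E(-1/\tau)=-\frac13\tau^2E(\tau/3)$. The residue theorem for $T_gE\,d\tau$ gives
$$n_0+12\sum_{k\geq1}s(k)n_k=12.$$
So either $n_0=12$ and $n_k=0$ for all $k\geq1$, or $Z=q^{-k/3}+O(q^{1/3})$ with $k$ a power of $3$. The function $J(iy)-\mathrm{Re}\,T_g(iy)$ is positive and increases as $y\downarrow0$. It equals $J(i/y)-Z(i/y)$, which excludes $k\geq3$. Two cases remain.

\medskip\noindent{\bf Case $n_0=12$:}\quad
The orbifold VOA $\bigoplus_iV^{(i,0)}$ is holomorphic and has a $24$-dimensional weight one subspace. By \cite[Theorem 3]{DM2} it is the Leech lattice VOA. The dual automorphism fixes no non-zero vector of weight one, so it lifts a fixed-point-free isometry of order three. Its orbifold is $V$, and this orbifold is isomorphic to $V^\natural$ by \cite{CLS,ALY,Ca}.

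\medskip\noindent{\bf Case $k=1$:}\quad
The twisted modules have one-dimensional top levels of weight $2/3$. We follow the argument of \cite[Theorem 1]{Vo} and form the simple current extension
$$\widehat V=\bigoplus_{i\in\Z_3}V^{(i,-i)}\otimes V_{\sqrt6\Z+2i/\sqrt6}.$$
Its weight one subspace is $\mathfrak{sl}_2$ at level $3$. This generates the simple affine VOA by \cite{DM3}. The commutant of the Heisenberg algebra in $\widehat V$ is $V^g$, so $V^g$ contains a Potts subalgebra by \cite{DLY}. Now Theorem \ref{thm:potts} applies.
\qed

\subsection{The Fischer group VOA}

\begin{thm}\label{thm:VF}
The conformal vectors of the Potts subalgebras of $V^\natural$ form one orbit under the Monster. For each of them, the $306936$ vectors $\frac1{28}\,r\circ\rho$ are exactly the derived $c=6/7$ Virasoro vectors. In particular, the commutant of a Potts subalgebra in a VOA of Moonshine type is isomorphic to $\VF$.
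\end{thm}

\pf
Take any Potts subalgebra of $V^\natural$ and any root $(r,\rho)$, and put $v=\frac1{28}\,r\circ\rho$. By Theorem \ref{thm:fischer} we may assume that $(r,\rho)=(r_1,\rho_1)$. The vectors $u,v,3r,3\rho$ have the multiplication table of the Griess algebra of the 3A-algebra \cite[Section 4.1]{HLY}. Hence
$$e^j=\tfrac5{32}u+\tfrac7{16}v+\tfrac3{32}(\zeta^jr+\zeta^{-j}\rho),\qquad j=0,1,2,$$
are Virasoro vectors of central charge $1/2$, with $\la e^0,e^1\ra=13/2^{10}$.

Apply Lemma \ref{lem:growth} to $e^j$, $u+v-e^j$, $w_2,\dots,w_{24}$. The second vector has central charge $81/70$, and $2+(24-\frac{58}{35})>24$. So the $e^j$ are Ising vectors. The pair $e^0,e^1$ therefore generates a 3A-algebra with characteristic frame $u+v$ \cite{SY}. This means that $v$ is a derived vector in the sense of \cite{HLY}.

All such pairs of Ising vectors are conjugate under the Monster (\cite{Co}, cf.~\cite[Section 5.3]{HLY}), and a pair determines $u$. This proves the first assertion. The vectors $v$ attached to different classes in $\D$ are distinct by \eqref{eq:R}. They exhaust the derived vectors, since these are in bijection with the transpositions of $\Fi$ \cite[Section 5.2]{HLY}. The last assertion follows from the first and Theorem \ref{thm:potts}.
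\qed

\end{document}
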